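\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbf{MM}_{t=0}}
\newcommand{\Zsd}{\mathbf{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Fredholm determinants for $q$-Whittaker measures\\ via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-Whittaker measure is the $t=0$ case of the Macdonald measure on partitions. Borodin and Corwin wrote a $q$-Laplace transform of its last part as a Fredholm determinant, and deduced KPZ fluctuations for the O'Connell-Yor polymer. We give short proofs of these results.

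(1) The determinant formula follows from one summation by parts and Lagrange interpolation. The only identities used from Macdonald's theory are the Cauchy identity and the eigenrelation for the first difference operator. (2) The Laplace transform of the polymer partition function follows by a diffusion approximation, without Whittaker functions. (3) The Tracy-Widom limit at time $\kappa N$ follows for all $\kappa>\pi^2/2$, with a circle and a vertical line as contours.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of the central theorem of Borodin and Corwin's \emph{Macdonald processes} \cite{BC}, the Fredholm determinant formula for $q$-Whittaker measures (Theorem~\ref{thm:main} below). We also carry the argument through to its two main applications, which concern the O'Connell-Yor directed polymer.

Three routes to such determinants are relevant here. The first goes through moments. In \cite{BC} the moments of $q^{\la_N}$ are written as nested contour integrals. The contours are then collapsed, which produces a sum of residues indexed by partitions, and the result is resummed and continued analytically. Borodin, Corwin and Sasamoto \cite{BCS} obtain the moments from Markov duality and then follow the same scheme. The second route, due to Borodin, Corwin, Gorin and Shakirov \cite{BCGS}, starts from the eigenrelation for Noumi's $q$-integral operator. It converts the resulting multiple $q$-hypergeometric series into a Fredholm determinant, as an identity of power series, and it works for every $t$. The third route, due to Imamura and Sasamoto \cite{IS2}, uses Ramanujan's bilateral sum and the Cauchy determinant for theta functions, and arrives at a different kernel. It was later connected with periodic Schur measures \cite{IMS}.

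Our proof reads the formula from the determinant side. Inside its contour the kernel has only $N$ poles, so the Fredholm determinant is an $N\times N$ determinant. Its entries are values of the resolvent $(1-\zeta T)^{-1}$ of the $q$-shift $T$, an operator which is diagonal on monomials. The resolvent obeys a rule of summation by parts. One application of this rule shows that the contribution of each partition $\la$ satisfies
\[
(1-\zeta q^{\la_N})\,u(\zeta)=u(q\zeta),
\]
and this is the equation that defines $1/(\zeta q^{\la_N};q)_\infty$.

The closest earlier work is \cite{BCGS}, together with that of Noumi and Sano \cite{NS}. As a statement, Proposition~\ref{prop:key} below is equivalent to the $t=0$ case of Noumi's eigenrelation, and the equation for $u$ is the $t=0$ case of the Wronski relation of \cite{NS} (see Remark~\ref{rem:noumi}). We assume neither. The simplification comes from never expanding the resolvent. The eigenrelation then takes a few lines, it holds for all $\zeta$ at once, and it is already in determinantal form. No moments, nested contours, multiple hypergeometric series, Cauchy determinants or analytic continuation in $\zeta$ are needed.

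\subsection{Outline}
\begin{itemize}
\item The rest of this section states the three theorems.
\item Section~\ref{sec:main} is the complete proof of the main theorem.
\item Section~\ref{sec:polymer} derives the Laplace transform of the polymer partition function from it.
\item Section~\ref{sec:TW} proves the Tracy-Widom limit.
\end{itemize}
No result of \cite{BC} is used in the proofs.

\subsection{The Fredholm determinant formula}

Fix $q\in(0,1)$. We write $(z;q)_\infty=\prod_{k\ge0}(1-zq^k)$, $\iota=\sqrt{-1}$, and $\langle\cdot\rangle$ for expectation. Let $P_\la,Q_\la$ be the Macdonald symmetric functions with parameters $(q,0)$. Given nonnegative numbers $\gamma,\alpha_i,\beta_i$ with $\sum_i(\alpha_i+\beta_i)<\infty$, define a specialization $\rho$ by
\[
\sum_{n\ge0}Q_{(n)}(\rho)z^n=\Pi(z):=e^{\gamma z}\prod_{i\ge1}\frac{1+\beta_iz}{(\alpha_iz;q)_\infty}.
\]
It is called \emph{Plancherel} if $\Pi(z)=e^{\gamma z}$. For $a=(a_1,\dots,a_N)$ with $a_j>0$ and $\alpha_ia_j<1$ for all $i,j$, the \emph{$q$-Whittaker measure} is the probability measure
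\[
\MM(a;\rho)(\la)=\frac{P_\la(a_1,\dots,a_N)\,Q_\la(\rho)}{\Pi(a_1)\cdots\Pi(a_N)}
\]
on partitions $\la=(\la_1\ge\dots\ge\la_N\ge0)$. Closed contours are smooth, simple and positively oriented, vertical lines are oriented upward, and $L^2$ of a contour is taken with respect to $dw/2\pi\iota$.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$. Let $C$ be a closed contour in $\{\Real w>0\}$ which surrounds $a_1,\dots,a_N$ and satisfies $q^\delta|w|<|w'|$ for all $w,w'\in C$. Set
\[
H(z)=\Pi(z)\prod_{m=1}^N(z/a_m;q)_\infty,\qquad
K_\zeta(w,w')=\frac1{2\pi\iota}\int_{\delta+\iota\R}\Gamma(-s)\Gamma(1+s)(-\zeta)^s\,\frac{H(q^sw)}{H(w)}\,\frac{ds}{q^sw-w'}.
\]
Then for all $\zeta\in\C\setminus[0,\infty)$ the operator $K_\zeta$ is trace-class on $L^2(C)$, and
\begin{equation}\label{eq:main}
\left\langle\frac1{(\zeta q^{\la_N};q)_\infty}\right\rangle_{\MM(a;\rho)}=\det(I+K_\zeta)_{L^2(C)}.
\end{equation}
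\end{theorem}

The circle $|w-1|=d$ is admissible if $\max_m|a_m-1|<d<(1-q^\delta)/(1+q^\delta)$. With this contour, the Plancherel case is \cite[Theorem 3.2.11]{BC}. The case $\gamma=0$, $\beta_i\equiv0$ is the pure alpha formula of \cite[Section 4.2.3]{BC}.

\subsection{Consequences for the directed polymer}

Let $B_1,\dots,B_N$ be independent standard Brownian motions with drifts $b_1,\dots,b_N$. The partition functions of the O'Connell-Yor polymer \cite{OY} are
\[
\Zsd^1(\tau)=e^{B_1(\tau)},\qquad \Zsd^n(\tau)=\int_0^\tau\Zsd^{n-1}(s)\,e^{B_n(\tau)-B_n(s)}\,ds\quad(2\le n\le N).
\]

\begin{theorem}\label{thm:laplace}
Let $0<\delta<1$, and let $C_0$ be a closed contour of diameter less than $\delta$ which surrounds $b_1,\dots,b_N$. For $\tau>0$ and $\Real u>0$ we have $\langle e^{-u\Zsd^N(\tau)}\rangle=\det(I+\mathsf K_u)_{L^2(C_0)}$, where
\[
\mathsf K_u(v,v')=\frac1{2\pi\iota}\int_{\delta+\iota\R}\Gamma(-s)\Gamma(1+s)\prod_{m=1}^N\frac{\Gamma(v-b_m)}{\Gamma(v+s-b_m)}\;\frac{u^se^{\tau vs+\tau s^2/2}}{v+s-v'}\,ds.
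\]
\end{theorem}

Let $\Psi=\Gamma'/\Gamma$. For $\kappa>0$ define $\theta>0$ by $\Psi'(\theta)=\kappa$, and set
\[
\bar f=\kappa\theta-\Psi(\theta)=\inf_{x>0}\big(\kappa x-\Psi(x)\big),\qquad \bar g=-\Psi''(\theta)>0.
\]

\begin{theorem}\label{thm:TW}
Suppose that all drifts vanish and $\kappa>\pi^2/2$. Then for every $r\in\R$,
\[
\lim_{N\to\infty}\PP\left(\frac{\log\Zsd^N(\kappa N)-N\bar f}{(\bar gN/2)^{1/3}}\le r\right)=F_{\rm GUE}(r).
\]
\end{theorem}

Both theorems appear in \cite[Section 5.2.3]{BC}, the second for $\kappa$ above an unspecified threshold. They are reached there through the convergence of the whole $q$-Whittaker process to O'Connell's Whittaker process. We bypass that convergence and do not reprove it. Theorem~\ref{thm:laplace} can also be derived from O'Connell's integral formula \cite{O} by an identity of Borodin, Corwin and Remenik \cite{BCR}. Borodin, Corwin and Ferrari \cite{BCF} later extended Theorem~\ref{thm:TW} to all $\kappa>0$, and we do not treat that extension.

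\section{q-Whittaker measures}\label{sec:main}

\subsection{Background}

Let $y=(y_1,\dots,y_N)$, and let $T_i$ be the substitution $y_i\mapsto qy_i$. We use the Cauchy identity and the eigenrelation for the first Macdonald operator \cite[VI, (4.13), (4.15)]{M}. At $t=0$ they read
\begin{align}
\sum_\la Q_\la(\rho)P_\la(y)&=\Pi(y_1)\cdots\Pi(y_N),\label{eq:cauchy}\\
\sum_{i=1}^N\Big(\prod_{j\ne i}\frac{y_j}{y_j-y_i}\Big)T_iP_\la&=q^{\la_N}P_\la.\label{eq:eigen}
\end{align}
The coefficients of $P_\la$ are nonnegative, by the tableau formula \cite[VI, (7.13$'$)]{M}.

The Fredholm determinant is the series
\[
\det(I+K)=\sum_{n\ge0}\frac1{n!}\int\det[K(x_i,x_j)]_{i,j=1}^n\,d\mu(x_1)\cdots d\mu(x_n).
\]
A smooth kernel on a closed contour defines a trace-class operator, whose determinant is this series. We will also use the following standard consequence of Hadamard's inequality.
\begin{itemize}
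\item[(F)] If $K_n\to K$ pointwise and $|K_n(x,x')|\le B(x)$ with $B$ integrable, then $\det(I+K_n)\to\det(I+K)$.
\end{itemize}

\subsection{Summation by parts}

Set
\[
p(z)=\prod_{m=1}^N(1-z/a_m),\qquad G(z)=\prod_{m=1}^N(qz/a_m;q)_\infty,\qquad\Delta(y)=\prod_{i<j}(y_j-y_i).
\]
Then $H=p\,G\,\Pi$ and $p(qz)G(qz)=G(z)$.

\begin{definition}
For $\zeta\notin\{1,q^{-1},q^{-2},\dots\}$, let $S_\zeta=\prod_i(1-\zeta T_i)^{-1}$. Explicitly, $S_\zeta$ acts on power series in any finite number of variables by
\[
S_\zeta\,y^m=\frac{y^m}{\prod_i(1-\zeta q^{m_i})},\qquad y^m=\prod_iy_i^{m_i}.
\]
For $\phi=\sum_m\phi_my^m$ with $\|\phi\|:=\sum_m|\phi_m|a^m<\infty$, put
\[
J_\zeta(\phi)=S_\zeta\big[G(y_1)\cdots G(y_N)\,\phi\big]\Big|_{y=a}.
\]
\end{definition}

Since $G$ is entire and the norm is submultiplicative, $|J_\zeta(\phi)|\le\mathrm{const}\cdot\|\phi\|$, with a constant that is locally uniform in $\zeta$. Moreover $J_\zeta(\phi)$ is continuous in $\zeta$, and $J_0(\phi)=G(a_1)\cdots G(a_N)\phi(a)$.

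\begin{lemma}\label{lem:parts}
For every polynomial $\phi$ and every $i$,
\[
J_\zeta\Big(\frac{y_1\cdots y_N}{a_1\cdots a_N}\,\phi\Big)=J_{q\zeta}(\phi),\qquad\qquad J_\zeta\big(p(y_i)\phi\big)=\zeta J_\zeta(T_i\phi).
\]
\end{lemma}

\begin{proof}
Multiplication by $y_1\cdots y_N$ raises each exponent $m_i$ by one, which gives the first rule. For the second, let $B=p(y_i)G(y_1)\cdots G(y_N)\phi$. Then $T_iB=G(y_1)\cdots G(y_N)T_i\phi$, so
\[
J_\zeta\big(p(y_i)\phi\big)-\zeta J_\zeta(T_i\phi)=S_\zeta(1-\zeta T_i)B\Big|_{y=a}.
\]
The operator $S_\zeta(1-\zeta T_i)$ acts only on the variables other than $y_i$, and $B$ vanishes identically on $y_i=a_i$. Hence the right-hand side is zero.
\end{proof}

\begin{proposition}\label{prop:key}
For every partition $\la$ with at most $N$ parts,
\[
J_\zeta(\Delta P_\la)=\frac{J_0(\Delta P_\la)}{(\zeta q^{\la_N};q)_\infty}.
\]
\end{proposition}

\begin{proof}
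Let $\Delta_i=\Delta|_{y_i=0}=\Delta\prod_{j\ne i}y_j/(y_j-y_i)$. This polynomial does not depend on $y_i$, and
\begin{equation}\label{eq:two}
\sum_i\Delta_i\,T_iP_\la=q^{\la_N}\Delta P_\la,\qquad\qquad
\sum_i\Delta_i\,p(y_i)=\Big(1-\frac{y_1\cdots y_N}{a_1\cdots a_N}\Big)\Delta.
\end{equation}
The first identity is \eqref{eq:eigen}. The second is Lagrange interpolation: the polynomial $p(z)-\prod_j\frac{y_j-z}{a_j}$ has degree less than $N$ in $z$ and equals $p(y_i)$ at $z=y_i$, and we evaluate it at $z=0$.

Put $u(\zeta)=J_\zeta(\Delta P_\la)$. By Lemma~\ref{lem:parts} and \eqref{eq:two},
\[
u(\zeta)-u(q\zeta)=\sum_iJ_\zeta\big(p(y_i)\Delta_iP_\la\big)=\zeta\sum_iJ_\zeta\big(\Delta_iT_iP_\la\big)=\zeta q^{\la_N}u(\zeta).
\]
Thus $u(\zeta)=u(q\zeta)/(1-\zeta q^{\la_N})$. Iterate, and use $u(q^n\zeta)\to u(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $U$ be the closed region bounded by $C$. The extremes of $|w|$ on $U$ are attained on $C$, so $q^\delta|w|<|w'|$ for all $w,w'\in U$. Write $K_\zeta(w,w')=k(w,w')/H(w)$. The function $H$ is holomorphic in a disc $|z|<R$ with $R>\max_ma_m$, and this disc contains every $q^sw$ with $w\in U$. The integrand of $k$ decays like $e^{-(\pi-|\arg(-\zeta)|)|\Imag s|}$. Hence $k$ is holomorphic near $U\times U$. The poles of $1/H$ in the right half-plane are the points $a_mq^{-n}$, $n\ge0$, and only those with $n=0$ lie in $U$. In particular $K_\zeta$ is smooth on $C\times C$, hence trace-class.

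Both sides of \eqref{eq:main} are continuous in $a$. On the right this follows from (F). On the left, the observable is bounded and $Q_\la(\rho)P_\la(a)$ is nondecreasing in each $a_m$, so the sum over $\la$ converges locally uniformly. We may therefore assume that the $a_m$ are distinct.

\medskip\noindent{\bf Step 1: Residues.}
The $n$th integrand of the Fredholm series is $\det[k(w_i,w_j)]/\prod_iH(w_i)$. In each variable its only singularities in $U$ are simple poles at $a_1,\dots,a_N$. Taking residues turns the series into the expansion of a finite determinant in principal minors:
\begin{equation}\label{eq:finite}
\det(I+K_\zeta)_{L^2(C)}=\det\left[\delta_{ij}+\frac{k(a_i,a_j)}{H'(a_i)}\right]_{i,j=1}^N.
\end{equation}

\medskip\noindent{\bf Step 2: The entries.}
Mellin inversion of Euler's integral $\int_0^\infty x^{s-1}(1+x)^{-1}dx=\pi/\sin\pi s$ gives, for $m\ge0$,
\[
\frac1{2\pi\iota}\int_{\delta+\iota\R}\Gamma(-s)\Gamma(1+s)(-\zeta)^sq^{ms}\,ds=\frac1{1-\zeta q^m}-1.
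\]
Apply this term by term to the Taylor series of $h_j(z)=H(z)/(z-a_j)$, which converges for $|z|<R$. We get $k(a_i,a_j)=(S_\zeta h_j)(a_i)-h_j(a_i)$. Since $h_j(a_i)=\delta_{ij}H'(a_i)$, formula \eqref{eq:finite} becomes
\[
\det(I+K_\zeta)_{L^2(C)}=\frac{\det[(S_\zeta h_j)(a_i)]}{\det[h_j(a_i)]}.
\]
The polynomials $p(z)/(z-a_j)$ have degree less than $N$, so $\det[h_j(y_i)]=c\,\Delta(y)\prod_iG(y_i)\Pi(y_i)$ for a constant $c$. This constant is nonzero, as one sees at $y=a$. Applying $S_\zeta$ in all the variables and setting $y=a$, we obtain
\begin{equation}\label{eq:ratio}
\det(I+K_\zeta)_{L^2(C)}=\frac{J_\zeta\big(\Delta\prod_i\Pi(y_i)\big)}{J_0\big(\Delta\prod_i\Pi(y_i)\big)}.
\end{equation}

\medskip\noindent{\bf Step 3: Summing over $\la$.}
The series \eqref{eq:cauchy} converges in norm, because $\|P_\la\|=P_\la(a)$. We may thus insert it into the numerator of \eqref{eq:ratio} and apply Proposition~\ref{prop:key} to each term. The common factor $\Delta(a)\prod_iG(a_i)$ cancels, which leaves
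\[
\det(I+K_\zeta)_{L^2(C)}=\sum_\la\frac{P_\la(a)Q_\la(\rho)}{\Pi(a_1)\cdots\Pi(a_N)}\cdot\frac1{(\zeta q^{\la_N};q)_\infty}.
\]
This is \eqref{eq:main}. \qed

\begin{remark}\label{rem:noumi}
For $|\zeta|<1$ and distinct $a_m$, expanding the resolvents as geometric series gives
\[
\frac{J_\zeta(\Delta\phi)}{J_0(\Delta)}=\sum_{n\in\Z_{\ge0}^N}\zeta^{n_1+\dots+n_N}\,\frac{\Delta(q^na)}{\Delta(a)}\prod_{i,j=1}^N\frac1{(qa_i/a_j;q)_{n_i}}\;\phi(q^na),
\]
where $q^na=(q^{n_i}a_i)_i$ and $(z;q)_n=\prod_{k<n}(1-zq^k)$. This is Noumi's operator at $t=0$. Its eigenrelation for general $t$ is proved in \cite[Section 2.2.3]{BC}, in Rains' appendix to \cite{BCGS}, and in \cite{NS}. Deriving a first-order recurrence by integrating by parts against a Vandermonde factor is in the spirit of Aomoto's evaluation of the Selberg integral \cite{Ao}.
\end{remark}

\begin{remark}
Expand $\prod_iG(y_i)\Pi(y_i)=\sum_\mu c_\mu s_\mu(y)$ in Schur polynomials. Then \eqref{eq:ratio} is the average of $\prod_i(1-\zeta q^{\mu_i+N-i})^{-1}$ with respect to the signed weights $c_\mu s_\mu(a)$, normalized to have sum one. Related descriptions by Schur measures and by signed biorthogonal ensembles appear in \cite{B,CC,IS1,IS2}.
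\end{remark}

\section{The O'Connell-Yor polymer}\label{sec:polymer}

\subsection{q-TASEP}

\begin{definition}
Let $X=(X_1,\dots,X_N)$ be the continuous time Markov chain, started at $0$, in which $X_n$ increases by one at rate $a_n(1-q^{X_{n-1}-X_n})$, with $X_0=+\infty$. The positions $X_n-n$ form the \emph{$q$-TASEP} with step initial condition. The first $n$ coordinates have generator
\[
L_ng(x)=\sum_{k=1}^na_k(1-q^{x_{k-1}-x_k})\big(g(x+e_k)-g(x)\big).
\]
\end{definition}

The next fact is from \cite[Section 3.3]{BC}; see also \cite{IS2}. We include a proof by intertwining.

\begin{proposition}\label{prop:qtasep}
If $\Pi(z)=e^{\gamma z}$, then the law of $\la_N$ under $\MM(a;\rho)$ is the law of $X_N(\gamma)$.
\end{proposition}

\begin{proof}
Let $\la,\nu$ have at most $n$ parts, let $\mu$ have at most $n-1$ parts, and put $\la_0=\mu_0=\infty$. Define
\[
A_n(\la,\nu)=\sum_{i=1}^n(1-q^{\la_{i-1}-\la_i})\mathbf 1_{\nu=\la+e_i},\qquad
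\Lambda_n(\la,\mu)=a_n^{|\la|-|\mu|}\prod_{i<n}\binom{\la_i-\la_{i+1}}{\la_i-\mu_i}_q,
\]
where a $q$-binomial coefficient vanishes outside its usual range. The Pieri and branching rules \cite[VI, (6.24), (7.13$'$)]{M} at $t=0$ are
\[
(y_1+\dots+y_n)P_\la=\sum_\nu A_n(\la,\nu)P_\nu,\qquad
P_\la(y_1,\dots,y_{n-1},a_n)=\sum_\mu\Lambda_n(\la,\mu)P_\mu(y_1,\dots,y_{n-1}).
\]
We claim that
\begin{equation}\label{eq:int}
A_n\Lambda_n=\Lambda_n(A_{n-1}+a_n),\qquad
A_n(\la,\la+e_n)\Lambda_n(\la+e_n,\mu)=a_n(1-q^{\mu_{n-1}-\la_n})\Lambda_n(\la,\mu).
\end{equation}
The first relation follows by setting $y_n=a_n$ in the Pieri rule and comparing coefficients of $P_\mu$. The second is the identity $(1-q^m)\binom{m-1}{k}_q=(1-q^{m-k})\binom mk_q$.

For a function $g$ on $\Z^n$ define, with $V_0$ the identity,
\[
V_ng(\la)=\sum_\mu\Lambda_n(\la,\mu)\,V_{n-1}\big[g(\cdot,\la_n)\big](\mu).
\]
Note that $V_ng(\la)$ involves only the values of $g$ at points with last coordinate $\la_n$. We show by induction, starting from $A_0=L_0=0$, that
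\begin{equation}\label{eq:AV}
A_nV_ng=V_n(a_1+\dots+a_n+L_n)g.
\end{equation}
In the sum $A_nV_ng(\la)=\sum_{\nu,\mu}A_n(\la,\nu)\Lambda_n(\nu,\mu)V_{n-1}[g(\cdot,\nu_n)](\mu)$, write
\[
g(\cdot,\nu_n)=g(\cdot,\la_n)+\mathbf 1_{\nu=\la+e_n}\big(g(\cdot,\la_n+1)-g(\cdot,\la_n)\big).
\]
By the first relation in \eqref{eq:int} and the induction hypothesis, the first summand contributes $V_n(a_1+\dots+a_n+L_{n-1})g(\la)$. By the second relation, the second summand contributes $V_n(L_n-L_{n-1})g(\la)$. This proves \eqref{eq:AV}.

Finally, \eqref{eq:cauchy} and the Pieri rule give $Q_\la(\rho)=e^{\gamma A_N}(\varnothing,\la)$. Hence for bounded $g\ge0$,
\[
\sum_\la Q_\la(\rho)V_Ng(\la)=\sum_{k\ge0}\frac{\gamma^k}{k!}\big((a_1+\dots+a_N+L_N)^kg\big)(0)=e^{\gamma(a_1+\dots+a_N)}\big\langle g(X(\gamma))\big\rangle.
\]
If $g$ depends only on the last coordinate, then $V_Ng(\la)=g(\la_N)P_\la(a)$, and the claim follows.
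\end{proof}

\subsection{The diffusion limit}

From now on $q=e^{-\e}$ and $a_n=q^{b_n}$. Set $Y_0^\e=0$ and
\[
Y^\e_n(\tau)=\e^{n-1}e^{\tau/\e}q^{X_n(\tau/\e^2)}.
\]
This scaling is the one in \cite[Section 5.4.4]{BC} and \cite[Appendix A]{BCS}.

We use the following special case of the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK}. Let $Y^\e$ be processes in $\R^N$ with deterministic initial values $Y^\e(0)\to y$ and with $|Y^\e(\tau)-Y^\e(\tau-)|\le\e|Y^\e(\tau-)|$. Suppose that $M^\e=Y^\e-\int\mathsf b^\e(Y^\e)d\tau$ and $M^\e_iM^\e_j-\int\mathsf c^\e_{ij}(Y^\e)d\tau$ are local martingales. Suppose also that $\mathsf b^\e\to\mathsf b$ and $\mathsf c^\e\to\sigma\sigma^T$ locally uniformly, with $\mathsf b$ and $\sigma$ Lipschitz. Then $Y^\e$ converges in law to the solution of $dY=\mathsf b(Y)d\tau+\sigma(Y)dW$, $Y(0)=y$.

\begin{lemma}\label{lem:diffusion}
As $\e\to0$, $Y_N^\e(\tau)$ converges in law to $\Zsd^N(\tau)$.
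\end{lemma}

\begin{proof}
Between jumps, $Y^\e_n$ grows exponentially at rate $1/\e$. It is multiplied by $q$ at rate $\e^{-2}a_n(1-\e Y^\e_{n-1}/Y^\e_n)$, and distinct coordinates never jump together. Put $c_n=a_n(1-q)/\e=1-\e(b_n+\tfrac12)+O(\e^2)$. Then $\mathsf c^\e$ is diagonal, and
\[
\mathsf b^\e_n(y)=\frac{1-c_n}{\e}\,y_n+c_ny_{n-1}\to(b_n+\tfrac12)y_n+y_{n-1},\qquad
\mathsf c^\e_{nn}(y)=c_n\frac{1-q}{\e}\,y_n(y_n-\e y_{n-1})\to y_n^2.
\]
Also $Y^\e(0)\to(1,0,\dots,0)$. The limit therefore solves $dY_n=\big(Y_{n-1}+(b_n+\frac12)Y_n\big)d\tau+Y_n\,dW_n$ from this point. By It\^o's formula, so does $(\Zsd^1,\dots,\Zsd^N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:laplace}}

Both sides are holomorphic in $\Real u>0$, so let $u>0$. We apply Theorem~\ref{thm:main} with
\[
\Pi(z)=e^{\tau z/\e^2},\qquad\zeta=-u\e^Ne^{\tau/\e},\qquad C=\{q^v:v\in C_0\}.
\]
This contour is admissible for small $\e$, because $d:=\operatorname{diam}C_0<\delta$.

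\medskip\noindent{\bf Step 1: The expectation.}
By Proposition~\ref{prop:qtasep}, the left-hand side of \eqref{eq:main} is $\langle1/(-\e uY^\e_N(\tau);q)_\infty\rangle$. For $x\ge0$,
\[
0\le\frac{\e x}{1-q}-\log(-\e x;q)_\infty\le\frac{\e^2x^2}{2(1-q^2)}.
\]
So $1/(-\e x;q)_\infty$ lies in $[0,1]$ and tends to $e^{-x}$ locally uniformly. By Lemma~\ref{lem:diffusion}, the left-hand side tends to $\langle e^{-u\Zsd^N(\tau)}\rangle$.

\medskip\noindent{\bf Step 2: The determinant.}
Recall that $\Gamma_q(z)=(q;q)_\infty(1-q)^{1-z}/(q^z;q)_\infty$ tends to $\Gamma(z)$ locally uniformly away from the poles \cite[Section 10.3]{AAR}. After the substitution $w=q^v$, including its Jacobian, the kernel is
\[
\frac1{2\pi\iota}\int_{\delta+\iota\R}\Gamma(-s)\Gamma(1+s)\,u^s\Big(\frac{\e}{1-q}\Big)^{Ns}\frac{\e}{q^{v'-v}-q^s}\,\frac{\Phi_\e(v+s)}{\Phi_\e(v)}\,ds,
\qquad
\Phi_\e(z)=\frac{e^{\tau(q^z-1+\e z)/\e^2}}{\prod_m\Gamma_q(z-b_m)}.
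\]
The integrand converges pointwise to that of $\mathsf K_u$. By dominated convergence and (F), it suffices to bound everything except $\Gamma(-s)\Gamma(1+s)$, uniformly in $s,v,v'$ and small $\e$. We have $|q^{v'-v}-q^s|\ge q^d-q^\delta\ge c\e$, and $1/\Phi_\e$ is uniformly bounded on $C_0$. It remains to bound $\Phi_\e(v+s)$.

Write $v+s=x+\iota y$. Then $x$ stays in a compact set and $x-b_m\ge\delta-d$, so $\Phi_\e(x)$ is bounded. Put $\xi=\frac2\e|\sin\frac{\e y}2|$. For $h>0$,
\[
\left|\frac{1-q^{h+\iota y}}{1-q^h}\right|^2=1+\frac{\sin^2(\e y/2)}{\sinh^2(\e h/2)}\le1+\frac{\xi^2}{h^2}.
\]
Together with the product formula for $\sinh$, this gives
\[
\left|\frac{\Phi_\e(x+\iota y)}{\Phi_\e(x)}\right|\le e^{-\tau q^x\xi^2/2}\prod_{k\ge0}\Big(1+\frac{\xi^2}{(\delta-d+k)^2}\Big)^{N/2}\le\mathrm{const}\cdot e^{N\pi\xi-\tau q^x\xi^2/2},
\]
which is bounded uniformly in $\xi\ge0$. \qed

\section{Tracy-Widom asymptotics}\label{sec:TW}

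\subsection{Descent contours}

The function $\Psi'$ is decreasing and $\Psi'(1/2)=\pi^2/2$, so $\kappa>\pi^2/2$ means $\theta<1/2$. Put
\[
F(z)=\log\Gamma(z)-\kappa z^2/2+\bar fz.
\]
Away from $\theta$ we use only $e^{F}$, $\Real F$ and $F'$, so the branch of the logarithm is irrelevant. The partial fraction expansion of $\Psi$ gives
\begin{equation}\label{eq:Fprime}
F'(z)=\Psi(z)-\Psi(\theta)-\Psi'(\theta)(z-\theta)=-(z-\theta)^2\sum_{n\ge0}\frac1{(n+\theta)^2(n+z)}.
\end{equation}
In particular $F'(\theta)=F''(\theta)=0$ and $F'''(\theta)=-\bar g$.

Barraquand and Corwin \cite{BaC} use a circle and a vertical line through a critical point $\theta<1/2$ for the Beta random walk. We move both contours slightly off the critical point, which yields Gaussian bounds along their whole length.

\begin{lemma}\label{lem:descent}
There is $c>0$ such that for all small $\eta>0$, all $y\in\R$ and all $|\varphi|\le\pi$,
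\[
\Real F(\theta+\eta+\iota y)\ge F(\theta+\eta)+c\eta y^2,\qquad
\Real F\big((\theta-\eta)e^{\iota\varphi}\big)\le F(\theta-\eta)-c\eta\varphi^2.
\]
\end{lemma}

\begin{proof}
By symmetry, take $y,\varphi\ge0$. For $z=\theta+\eta+\iota y$,
\[
\partial_y\Real F(z)=y\Big(\kappa-\sum_{n\ge0}|n+z|^{-2}\Big)\ge y\big(\Psi'(\theta)-\Psi'(\theta+\eta)\big)\ge\tfrac12\bar g\eta y,
\]
which gives the first bound.

For $v=\varrho e^{\iota\varphi}$ we have $\partial_\varphi\Real F(v)=-h(\varrho,\varphi)\sin\varphi$, where $h=\Imag(vF'(v))/\sin\varphi$. The function $vF'(v)$ is holomorphic in the unit disc and has real Taylor coefficients. So $h$ and $\partial_\varrho h$ are continuous on $(0,1)\times[0,\pi]$. When $\varrho=\theta$ we have $(v-\theta)^2=-4\theta v\sin^2(\varphi/2)$, and \eqref{eq:Fprime} gives
\[
h(\theta,\varphi)=4\theta^3\sin^2\frac\varphi2\;\sum_{n\ge0}\frac{\theta+2n\cos\varphi}{(n+\theta)^2|n+v|^2}.
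\]
The term $n=0$ equals $\theta^{-3}>8$. The remaining terms add up to at least
\[
-\sum_{n\ge1}\frac{2n}{(n^2-\theta^2)^2}\ge-\frac{32}9\sum_{n\ge1}n^{-3}>-5.
\]
Hence $h(\theta,\varphi)>0$ for $0<\varphi\le\pi$.

At $\varphi=0$ we have $h=\varrho\,(\varrho F'(\varrho))'$, so $h(\theta,0)=0$ and $\partial_\varrho h(\theta,0)=-\theta^2\bar g$. By continuity there is $\varphi_0>0$ such that $h(\theta-\eta,\varphi)\ge\theta^2\bar g\eta/2$ for $\varphi\le\varphi_0$ and small $\eta$. On $[\varphi_0,\pi]$, the function $h(\theta-\eta,\cdot)$ is bounded below by a positive constant for small $\eta$. Thus $h(\theta-\eta,\varphi)\ge c'\eta$ on $[0,\pi]$. Integrating in $\varphi$ and using $1-\cos\varphi\ge2\varphi^2/\pi^2$ gives the second bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TW}}

Set $\eta=(\bar gN/2)^{-1/3}$, $\chi_N=\eta(\log\Zsd^N(\kappa N)-N\bar f)$ and $u=e^{-N\bar f-r/\eta}$. Constants below may depend on $\kappa$ and $r$, but not on $N$.

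\medskip\noindent{\bf Step 1: Contours.}
Apply Theorem~\ref{thm:laplace} with $\tau=\kappa N$, with $\delta\in(2\theta,1)$, and with $C_0$ the circle $|v|=\theta-\eta$. Substitute $z=v+s$ and move the $z$-contour to $\Real z=\theta+\eta$. During the move $\Real(z-v)\in(0,1)$ and $\Real(z-v')>0$, so no pole is crossed. The factor $e^{\tau z^2/2}$ gives decay at infinity. We obtain
\begin{equation}\label{eq:start}
\big\langle\exp(-e^{(\chi_N-r)/\eta})\big\rangle=\det(I+\mathsf K_u)_{L^2(C_0)},
\end{equation}
where now
\[
\mathsf K_u(v,v')=\frac1{2\pi\iota}\int_{\theta+\eta+\iota\R}\frac{\pi}{\sin\pi(v-z)}\,\frac{e^{N(F(v)-F(z))+r(v-z)/\eta}}{z-v'}\,dz.
\]

\medskip\noindent{\bf Step 2: The limit of the determinant.}
Parametrize the contours by
\[
v=(\theta-\eta)e^{\iota\eta x/\theta}\quad(|x|\le\pi\theta/\eta),\qquad z=\theta+\eta(1+\iota y)\quad(y\in\R).
\]
Then $(v-\theta)/\eta\to V=-1+\iota x$ and $(z-\theta)/\eta=W=1+\iota y$. Taylor's formula gives $N(F(v)-F(z))\to W^3/3-V^3/3$.

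On the contours $2\eta\le\Real(z-v)\le2\theta<1$. Hence $|\sin\pi(v-z)|\ge c\eta$ and $|z-v'|\ge2\eta$, and these bounds cancel the two Jacobians, each at most $\eta$ in modulus. Since $N\eta^3$ is constant, Lemma~\ref{lem:descent} gives
\[
N\Real\big(F(v)-F(z)\big)\le\mathrm{const}-c(x^2+y^2).
\]
Also $|\Real(v-z)|/\eta\le2+\eta x^2/(2\theta)$. So for large $N$ the rescaled integrand is at most $\mathrm{const}\cdot e^{-c(x^2+y^2)/2}$. By dominated convergence and (F), the determinant in \eqref{eq:start} tends to $\det(I+K_\infty)_{L^2(-1+\iota\R)}$, where
\[
K_\infty(V,V')=\frac1{2\pi\iota}\int_{1+\iota\R}\frac{e^{W^3/3-V^3/3+r(V-W)}}{(V-W)(W-V')}\,dW.
\]

\medskip\noindent{\bf Step 3: Identifying the limit.}
Insert $1/(W-V')=e^{r(W-V')}\int_r^\infty e^{-t(W-V')}dt$. The resulting factor $e^{r(V-V')}$ drops out of determinants. In each term of the Fredholm series, integrate over the $V$'s before the $t$'s, which absolute convergence permits. This produces the Fredholm series on $L^2(r,\infty)$ of the kernel
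\[
\frac1{(2\pi\iota)^2}\int_{-1+\iota\R}\int_{1+\iota\R}\frac{e^{W^3/3-V^3/3+t'V-tW}}{V-W}\,dW\,dV=-\int_0^\infty\mathrm{Ai}(t'+s)\mathrm{Ai}(t+s)\,ds.
\]
This is minus the Airy kernel. Hence the expectation in \eqref{eq:start} tends to $F_{\rm GUE}(r)$ for every $r$.

Finally, for $h>0$,
\[
\exp(-e^{(\chi_N-r+h)/\eta})-\exp(-e^{h/\eta})\le\mathbf 1_{\chi_N\le r}\le\exp(e^{-h/\eta})\exp(-e^{(\chi_N-r-h)/\eta}).
\]
Taking expectations shows that all limit points of $\PP(\chi_N\le r)$ lie between $F_{\rm GUE}(r-h)$ and $F_{\rm GUE}(r+h)$. Let $h\to0$ and use the continuity of $F_{\rm GUE}$. \qed

\end{document}
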